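\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Identification of Matching Models with Market-Specific Surplus and
Endogenous Populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the separable matching model of Choo and Siow (2006) when
the distribution of tastes is unknown, transfers are unobserved, and every
market has its own unobserved surplus matrix. We show that the surplus of each
market, and its division between the partners, are nonparametrically identified
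up to a choice of units common to all markets. Changes in assortative
preferences can therefore be measured without the logit assumption. If the
numbers of men and women are exogenous and have full support, no completeness
condition is needed, and tastes need be neither smooth nor integrable. If these
numbers are endogenous, one binary instrument suffices for all smooth tastes
and a generic first stage.
\end{abstract}

\section{Introduction}

Many markets pair agents from two sides: husbands with wives, or workers with
jobs. The separable model with transferable utility, due to Choo and Siow
(2006) and generalised by Galichon and Salani\'e (2022), is the standard
framework for analysing them; see Chiappori, Nguyen and Salani\'e (2026) for a
recent account. Once a distribution of idiosyncratic tastes has been chosen,
the model converts a table of matches into a matrix of surpluses. Its best
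known use is to compare this matrix across markets, for example to ask whether
the gain from marrying someone with the same education has risen over time.

The answer depends on the chosen distribution, which is usually the logit.
Gualdani and Sinha (2023) show that a single market says nothing about the
surplus when tastes are unrestricted, and that well-known findings on trends in
sorting do not survive when the logit is replaced by nonparametric
restrictions. Data on many markets can help, but the existing methods for this
model restrict how the surplus differs between markets, which is the very thing
one wants to learn. As far as we know, it has remained open whether the surplus
is identified when both its variation across markets and the distribution of
tastes are nonparametric. This is the matching counterpart of the problem that
Berry and Haile (2014) solve for demand, with two further obstacles. Prices are
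not observed, and the populations themselves respond to the surplus through
schooling and migration (Chiappori, Iyigun and Weiss, 2009). This paper gives a
positive answer.

First, we consider exogenous populations with full support. We show that the
taste distributions, the distribution of the surplus and its realisation in
each market are all identified. No covariates are used. Tastes need only have
positive densities, and the surplus a continuous one. The main step is to find
markets in which one side absorbs almost all of any change in the surplus.

Second, we let the populations depend on the surplus, without modelling how,
and assume only that a binary instrument is independent of the surplus. For all
smooth tastes and every positive continuous density of the surplus, we identify
the surplus of each market and its division, provided that the first stage lies
outside a negligible set. Populations may here be confined to an arbitrarily
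small box.

Third, the latter result rests on a general theorem about composite functions.
Independence of an instrument and an $N$-dimensional error is an identity
between functions of $N$ variables. If the model is assembled from unknown
functions of fewer variables, then for a generic first stage every equivalent
model has an error that is a fixed transformation of the true one.

Our strategy builds on Kristensen and Zhu (2026), who study discrete choice
under rational inattention. They write choice probabilities as an injective
outer mapping, derived from a convex surplus function, evaluated at a latent
index. Two equivalent models are then linked by a transformation of the index,
which exclusion restrictions and symmetry of the outer Jacobian force to be
affine; see their Theorem 4.4 and, earlier, Allen and Rehbeck (2019). We use
the table of matches as the outer mapping and the surplus as the index. The new
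difficulty is that the index is an unobserved random matrix. Two models need
only agree in distribution, so the transformation that links them may change
with the populations. Most of our work consists of showing that it does not.

Several papers study matching without parametric tastes. Graham (2011)
identifies signs of complementarities when taste shocks are i.i.d., and Fox
(2010) relies on a rank order property. The closest paper to ours is Sinha
(2018), who uses many markets and leaves tastes unspecified, but takes
systematic preferences to be linear indices of observed covariates. Fox, Yang
and Hsu (2018) identify the distribution of unobserved complementarities across
finite markets, using a regressor with large support for each possible match.
Chiappori, Salani\'e and Weiss (2017) estimate a heteroskedastic logit by
restricting the surplus to be the same across cohorts up to drifts or trends.
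We need none of these restrictions. We do need many markets that share their
taste distributions.

Our second result also relates to work on discrete instruments. Torgovitsky
(2015) and D'Haultf\oe uille and F\'evrier (2015) treat triangular models with
a monotone first stage. Loh (2019) obtains generic identification from full
independence in regression models with a scalar error. Our counting argument is
adapted from the entropy proof, in Kolmogorov and Tikhomirov (1961), of
Vitushkin's theorem on superpositions of smooth functions. The last step of our
first result uses uniqueness of monotone transport, as Chernozhukov, Galichon,
Henry and Pass (2021) do in hedonic models. They take the law of the
unobservable as known, whereas we have to identify it.

The paper proceeds as follows. Section \ref{sec:model} analyses a single
market, and Section \ref{sec:ect} states the identification problem. Section
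\ref{sec:comp} contains two general results, and Section \ref{sec:id} the
results for matching. Proofs are collected in the appendices.

We use the following notation. There are $X$ types of men and $Y$ types of
women, and we put $N=XY$ and $L=X+Y$. Matrices of size $X\times Y$ are treated
as points of $\R^N$, and $\one$ is a vector of ones. The norm $|\cdot|$ is
Euclidean, $|\cdot|_\infty$ is the maximum norm, and inequalities between
vectors hold coordinatewise.

\section{A class of separable matching models}\label{sec:model}

A market consists of a surplus matrix $\phi\in\R^N$ and populations
$z=(n,m)\in(0,\infty)^L$, where $n_x$ is the mass of men of type $x$ and $m_y$
is the mass of women of type $y$. Each man of type $x$ draws a taste vector
$\varepsilon_x=(\varepsilon_{xy})_y\in\R^Y$, and each woman of type $y$ draws
$\eta_y=(\eta_{xy})_x\in\R^X$. A couple shares
$\phi_{xy}+\varepsilon_{xy}+\eta_{xy}$, and singles receive zero. By
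\emph{tastes} we mean the list of the laws of all $\varepsilon_x$ and $\eta_y$.
The following is maintained for all tastes that we consider.

\begin{assumption}\label{ass:dens}
Each $\varepsilon_x$ and each $\eta_y$ has a Lebesgue density that is positive
almost everywhere.
\end{assumption}

For such a vector $\varepsilon\in\R^J$ and for $u\in\R^J$, put
$u_0=\varepsilon_0=0$ and define
\[
P_j(u)=\Pr\Bigl(u_j+\varepsilon_j=\max_{0\le l\le J}(u_l+\varepsilon_l)\Bigr),
\qquad
G(u)=E\Bigl[\max_{0\le l\le J}(u_l+\varepsilon_l)
-\max_{0\le l\le J}\varepsilon_l\Bigr].
\]
The centring, taken from S\o rensen and Fosgerau (2022), makes $G$ finite
without moment conditions. We call $P=(P_1,\dots,P_J)$ the choice map. For
$j\ge1$, $P_j$ is increasing in $u_j$, decreasing in the other coordinates, and
nondecreasing in the direction $\one$. In $P$ we also allow $u_j=-\infty$,
which removes alternative $j$. Write $(P_x,G_x)$ for the pair generated by
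$\varepsilon_x$, and $(Q_y,H_y)$ for the pair generated by $\eta_y$.

In a stable matching the surplus is split into systematic utilities $U$ and
$V$, each agent picks the best type of partner, and markets clear (Galichon and
Salani\'e, 2022). With $U_x$ a row of $U$ and $V_y$ a column of $V$, an
equilibrium is thus a solution of
\begin{equation}\label{eq:eq}
U+V=\phi,\qquad \mu_{xy}=n_xP_{xy}(U_x)=m_yQ_{xy}(V_y)\quad\text{for all }x,y,
\end{equation}
where $\mu_{xy}$ is the mass of couples of types $(x,y)$. Our first lemma
collects facts that are essentially known from the two papers just cited. We
prove it in the form that we need.

\begin{lemma}\label{lem:basic}
(i) $G$ is strictly convex and $\nabla G=P$. The map $P$ is a homeomorphism
from $[-\infty,\infty)^J$ onto $\{p\ge0:\sum_jp_j<1\}$, and $P_j(u)=0$ if and
only if $u_j=-\infty$.

(ii) Equation \eqref{eq:eq} has a unique solution $(U,V,\mu)(\phi,z)$, which is
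continuous in $(\phi,z)$. The map $\mu(\cdot,z)$ is the gradient of a convex
function. It is a bijection from $\R^N$ onto the positive matrices with row
sums below $n$ and column sums below $m$, with inverse
\begin{equation}\label{eq:inv}
\Lambda_{xy}(\mu,z)=\bigl[P_x^{-1}(\mu_{x\cdot}/n_x)\bigr]_y
+\bigl[Q_y^{-1}(\mu_{\cdot y}/m_y)\bigr]_x .
\end{equation}
\end{lemma}

\subsection{Markets with a single type on one side}

Fix a type $x$ and a nonempty set $S$ of types of women. The \emph{star}
$(x,S)$ is the market with a unit mass of men of type $x$, masses $m_y$ of
women of types $y\in S$, and nobody else. It is itself a model of the above
class. Let $P^S$ be the choice map of $(\varepsilon_{xy})_{y\in S}$, and let
$\bar Q_y(t)=\Pr(t+\eta_{xy}>0)$. For $\phi\in\R^S$, the men's utilities
$u=u(\phi,m)$ solve
\begin{equation}\label{eq:star}
P^S_y(u)=m_y\bar Q_y(\phi_y-u_y),\qquad y\in S,
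\end{equation}
and the women's utilities are $v=\phi-u$. Each woman now faces a binary choice,
so her utility enters only one equation. This will be our exclusion
restriction. Stars with a single type of women are defined symmetrically.

\begin{lemma}\label{lem:star}
(i) In a star, $u(\phi,m)$ is nondecreasing in $\phi$ and in $m$, and
$|u(\phi,m)-u(0,m)|_\infty\le|\phi|_\infty$.

(ii) Take a sequence of markets with $z$ bounded, $\phi$ bounded above, and
$n_x$, $(m_y)_{y\in S}$ and $(\phi_{xy})_{y\in S}$ fixed. Suppose that, for
every pair of types outside $\{x\}\times S$, either one of its two populations
tends to zero or its surplus tends to $-\infty$. Then the entries of $U$ and
$V$ in $\{x\}\times S$ converge to the equilibrium of the star with masses
$m_y/n_x$. The other entries of $U_x$ and of $V_y$, $y\in S$, tend to
$-\infty$.
\end{lemma}

When women are scarce, one expects them to capture any change in the surplus.
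Without tail conditions we cannot claim this along every sequence of
populations. The next lemma shows that suitable populations always exist, and
that they can be chosen to work for two models at once.

\begin{lemma}\label{lem:pass}
Let $u$ and $\tilde u$ be the men's utilities in the same star under two
specifications of tastes. For all $K>0$ and $\epsilon>0$ there is an $m$ such
that
\[
|u(\phi,m)-u(0,m)|_\infty\le\epsilon,\qquad
|\tilde u(\phi,m)-\tilde u(0,m)|_\infty\le\epsilon
\qquad\text{whenever }|\phi|_\infty\le K .
\]
\end{lemma}

\section{The Econometric Model}\label{sec:ect}

There are many markets, all with the same tastes. Each draws a surplus matrix
$\Phi$, populations $Z$ and an instrument $T$. The econometrician knows the
joint law of $(\mu(\Phi,Z),Z,T)$. She observes neither $\Phi$ nor its division,
and she knows neither the tastes nor the law of $\Phi$. The entries of $\Phi$
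may be dependent.

\begin{assumption}\label{ass:iv}
$\Phi$ and $T$ are independent.
\end{assumption}

Consider rival tastes, whose objects carry a tilde. By Lemma \ref{lem:basic},
$\alpha_x=\tilde P_x^{-1}\circ P_x$ and $\omega_y=\tilde Q_y^{-1}\circ Q_y$ are
homeomorphisms. To explain the matches in the market $(\phi,z)$, the rival must
assign to it the utilities $\tilde U_x=\alpha_x(U_x)$ and
$\tilde V_y=\omega_y(V_y)$, and hence the surplus
\begin{equation}\label{eq:Gamma}
\Gamma_{xy}(\phi,z)=\bigl[\alpha_x(U_x(\phi,z))\bigr]_y
+\bigl[\omega_y(V_y(\phi,z))\bigr]_x .
\end{equation}
This gives the composite representation
\begin{equation}\label{eq:comp}
\mu(\phi,z)=\tilde\mu(\Gamma(\phi,z),z),
\end{equation}
whose outer mapping is injective. The rival is therefore \emph{observationally
equivalent} to the truth if and only if $\Gamma(\Phi,Z)$ is independent of $T$.

Some rivals are always equivalent. Let $a>0$ and $b,c\in\R^N$. Replacing
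$\varepsilon_{xy}$ by $a\varepsilon_{xy}-b_{xy}$ and $\eta_{xy}$ by
$a\eta_{xy}-c_{xy}$ gives
\begin{equation}\label{eq:units}
\tilde U=aU+b,\qquad \tilde V=aV+c,\qquad \Gamma(\phi,z)=a\phi+b+c .
\end{equation}
We call this a \emph{change of units}. Our aim is to show that
\eqref{eq:units} is the only ambiguity.

Without an instrument every rival is equivalent, and even the direction of a
change in sorting can be unknown. For example, logit tastes with scales
$\sigma_x$ and $\tau_y$ give
$\phi_{xy}=\sigma_x\log(\mu_{xy}/\mu_{x0})+\tau_y\log(\mu_{xy}/\mu_{0y})$, where
$\mu_{x0}$ and $\mu_{0y}$ are the masses of singles. Suppose that $\mu_{11}$
doubles, $\mu_{22}$ halves, and $\mu_{12}$ and $\mu_{21}$ stay fixed. The usual
measure of assortative preferences, $\phi_{11}+\phi_{22}-\phi_{12}-\phi_{21}$,
then changes by $(\sigma_1+\tau_1-\sigma_2-\tau_2)\log2$, which can have either
sign.

One can read \eqref{eq:inv} as a system of nonparametric regressions with
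errors $\Phi_{xy}$. Each has $X+Y$ endogenous arguments. The populations matter
only through $X+Y-1$ ratios, and a binary instrument takes two values. We
therefore do not rely on a completeness condition of the kind used by Newey and
Powell (2003).

\section{Identification of composite functions under independence}
\label{sec:comp}

This section does not refer to matching. Let $\Z\subset\R^L$ be a compact box
with nonempty interior, let $f$ be a positive continuous density on $\R^N$, and
let $\nu_0$ be any probability measure on $\R^N\times\Z$ whose first marginal
has density $f$. We think of $\nu_0$ as the law of $(\Phi,Z)$ given $T=0$.

For an integer $k\ge0$, let $\Pi^k$ be the set of $C^k$ functions $\pi\ge0$ on
$\R^N\times\Z$ with $\int_\Z\pi(\phi,z)\,dz=1$ for all $\phi$. Under $C^k$
convergence on compact sets, $\Pi^k$ is completely metrisable. We call $\pi$ a
\emph{first stage}. It represents the density of $Z$ given $\Phi$ and $T=1$, so
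that the law of $(\Phi,Z)$ given $T=1$ is the measure $\nu_\pi$ with density
$f(\phi)\pi(\phi,z)$.

If $\nu_\pi=\nu_0$, the instrument is irrelevant, so some first stages have to
be excluded. Call a Borel set $\mathcal N\subset\Pi^k$ \emph{negligible} if it
is meagre and there is a random element $\xi$ of $\Pi^k$ such that
\begin{equation}\label{eq:shy}
\Pr\{(1-s)\pi+s\xi\in\mathcal N\}=0
\qquad\text{for all }\pi\in\Pi^k\text{ and }s\in(0,1].
\end{equation}
The second requirement follows the idea of relative prevalence in Anderson and
Zame (2001). It says that an arbitrarily small random contamination of any
first stage avoids $\mathcal N$ almost surely.

Let $\mathcal G$ be a family of $C^1$ maps $\Gamma:\R^N\times\Z\to\R^N$.

\begin{assumption}\label{ass:G}
(i) Each $\Gamma\in\mathcal G$ is proper, and $\nabla_\phi\Gamma$ is everywhere
nonsingular. (ii) There is a $\gamma>0$ with the following property. For every
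compact $\mathcal K\subset\R^N\times\Z$, the family $\mathcal G$ is a countable
union of subfamilies, each of which can be covered by
$\exp(O(\epsilon^{-\gamma}))$ balls of radius $\epsilon$ in the supremum norm
on $\mathcal K$, as $\epsilon\to0$.
\end{assumption}

\begin{theorem}\label{thm:master}
Suppose that Assumption \ref{ass:G} holds and $\gamma(k+N+L+1)<N$. For all
$\pi\in\Pi^k$ outside a negligible set, every $\Gamma\in\mathcal G$ that has
the same law under $\nu_0$ and $\nu_\pi$ is a function of $\phi$ alone.
\end{theorem}

The exceptional set does not depend on $\Gamma$. The reason is that, at scale
$\delta$, the first stage can be perturbed in about $\delta^{-N}$ places
independently. A map that depends on $z$ is compatible with at most one pattern
of these perturbations, and $\mathcal G$ has too few distinguishable members to
serve more than a vanishing share of the patterns.

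Once the transformation is free of $z$, we are in the situation studied by
Kristensen and Zhu (2026). The next lemma is the version of their argument that
we need. The exclusion restriction makes the Jacobian of the transformation
diagonal, and symmetry makes it scalar.

\begin{lemma}\label{lem:sym}
Let $P,\tilde P,\alpha:\R^J\to\R^J$ be $C^1$ maps with
$P=\tilde P\circ\alpha$. Suppose that the Jacobians of $P$ and $\tilde P$ are
symmetric and positive definite, with nonzero off-diagonal entries. Let
$\Omega\subset\R^J\times\R^J$ be open and connected, and suppose that for some
functions $g,w_1,\dots,w_J$,
\[
\alpha(u)+\bigl(w_1(v_1),\dots,w_J(v_J)\bigr)=g(u+v),\qquad (u,v)\in\Omega .
\]
Then there are a scalar $a>0$ and a vector $b$ such that $\alpha(u)=au+b$ for
all $(u,v)\in\Omega$.
\end{lemma}

\section{Identification of the matching model}\label{sec:id}

We begin with the benchmark in which the populations are their own instrument,
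and then turn to the harder case in which they are endogenous. Some of the
results restrict both true and rival tastes as follows, for an integer $r\ge1$.

\begin{assumption}\label{ass:smooth}
The maps $P_x$ and $Q_y$ are $C^r$ on $\R^Y$ and $\R^X$. Their Jacobians are
positive definite and have nonzero off-diagonal entries.
\end{assumption}

These Jacobians are symmetric by Lemma \ref{lem:basic}(i). Every mixed logit
satisfies the assumption for all $r$.

\subsection{Identification with exogenous populations ($T=Z$)}

\begin{theorem}\label{thm:exo}
Suppose that Assumption \ref{ass:iv} holds with $T=Z$, that $\Phi$ has a
continuous density, and that the vector of population shares has full support
on the simplex. Then all observationally equivalent tastes differ from the true
ones by a change of units. Hence the tastes, the law of $\Phi$, and the
matrices $\Phi$, $U$ and $V$ of every market are identified up to
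\eqref{eq:units}.
\end{theorem}

This holds for all $X,Y\ge1$ and does not use Assumption \ref{ass:smooth}. The
support of $\Phi$ may be arbitrarily small, and the rival's law of the surplus
is unrestricted. The proof uses markets in which some types are very rare. With
analytic tastes, such markets need not be observed.

\begin{corollary}\label{cor:an}
Restrict true and rival tastes to satisfy Assumption \ref{ass:smooth} with real
analytic choice maps, and let $\Phi$ have compact support. Then the support
condition of Theorem \ref{thm:exo} can be replaced by the condition that the
support of $Z$ has an interior point.
\end{corollary}

\subsection{Identification with endogenous populations ($T\in\{0,1\}$)}

Now let $Z$ take values in a compact box $\Z\subset(0,\infty)^L$ with nonempty
interior, and let it depend on $\Phi$. The instrument takes the values $0$ and
$1$, each with positive probability. It could indicate a policy, assigned at
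random across regions, that changes the cost of schooling or of moving but does
not enter the surplus.

\begin{theorem}\label{thm:endo}
Let $X,Y\ge2$, let Assumption \ref{ass:iv} hold, and restrict true and rival
tastes to satisfy Assumption \ref{ass:smooth} with
\begin{equation}\label{eq:order}
r\min(X,Y)>k+(X+1)(Y+1).
\end{equation}
Fix any true tastes, any positive continuous density of $\Phi$, and any law of
$Z$ given $\Phi$ and $T=0$. For all first stages $\pi\in\Pi^k$ outside a
negligible set, every observationally equivalent rival satisfies
\eqref{eq:units} on $\R^N\times\Z$ for some $a>0$ and $b,c\in\R^N$. Hence the
law of $\Phi$, and the matrices $\Phi$, $U$ and $V$ of every market, are
identified up to a change of units.
\end{theorem}

Condition \eqref{eq:order} holds whenever $r=k>(X+1)(Y+1)$. For large $k$ it
even allows the choice maps to be much rougher than the first stage. What
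drives the result is dimension: the surplus has $XY$ entries, while each choice
map has only $X$ or $Y$ arguments.

The theorem has two limits. It does not tell us whether a given first stage is
exceptional. And it recovers the choice maps only at utilities that occur in
some market, as one should expect with bounded populations.

\subsection{Identification of changes in sorting and welfare}

\begin{corollary}\label{cor:trend}
Suppose that the conclusion of Theorem \ref{thm:exo} or \ref{thm:endo} holds.
Take the observed matches of two markets $(\phi,z)$ and $(\phi',z')$, with
$z,z'\in\Z$ in the second case. Then $\phi'-\phi$, and the difference between
the two markets in each type's expected utility, are identified up to the one
factor $a>0$. In particular, the sign of the change in each
$\phi_{xy}+\phi_{x'y'}-\phi_{xy'}-\phi_{x'y}$ is identified. The counterfactual
table $\mu(\phi,z')$ is identified exactly.
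\end{corollary}

The last statement splits an observed change in matching patterns into a part
due to populations and a part due to the surplus. The two markets need not be
drawn from the law used for identification. An instrument for one cohort of
regional markets is enough to compare other cohorts with the same tastes,
whatever the trend in their surplus.

\section{Conclusion}

We have shown that the surplus in separable matching models can be recovered
market by market without data on transfers, without covariates, and without a
parametric law of tastes. Exogenous populations with full support always
suffice, and a binary instrument suffices generically. Estimation and inference
remain to be studied.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Allen, R. and Rehbeck, J. (2019). Identification with additively
separable heterogeneity. \emph{Econometrica}, 87:1021--1054.
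\item Anderson, R. M. and Zame, W. R. (2001). Genericity with infinitely many
parameters. \emph{Advances in Theoretical Economics}, 1(1).
\item Berry, S., Gandhi, A. and Haile, P. (2013). Connected substitutes and
invertibility of demand. \emph{Econometrica}, 81:2087--2111.
\item Berry, S. and Haile, P. (2014). Identification in differentiated products
markets using market level data. \emph{Econometrica}, 82:1749--1797.
\item Chernozhukov, V., Galichon, A., Henry, M. and Pass, B. (2021).
Identification of hedonic equilibrium and nonseparable simultaneous equations.
\emph{Journal of Political Economy}, 129:842--870.
\item Chiappori, P.-A., Iyigun, M. and Weiss, Y. (2009). Investment in
schooling and the marriage market. \emph{American Economic Review},
99:1689--1713.
\item Chiappori, P.-A., Nguyen, D. L. and Salani\'e, B. (2026). The
econometrics of matching with transferable utility: A progress report.
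arXiv:2604.16127.
\item Chiappori, P.-A., Salani\'e, B. and Weiss, Y. (2017). Partner choice,
investment in children, and the marital college premium. \emph{American
Economic Review}, 107:2109--2167.
\item Choo, E. and Siow, A. (2006). Who marries whom and why. \emph{Journal of
Political Economy}, 114:175--201.
\item D'Haultf\oe uille, X. and F\'evrier, P. (2015). Identification of
nonseparable triangular models with discrete instruments. \emph{Econometrica},
83:1199--1210.
\item Fox, J. T. (2010). Identification in matching games. \emph{Quantitative
Economics}, 1:203--254.
\item Fox, J. T., Yang, C. and Hsu, D. H. (2018). Unobserved heterogeneity in
matching games. \emph{Journal of Political Economy}, 126:1339--1373.
\item Galichon, A. and Salani\'e, B. (2022). Cupid's invisible hand: Social
surplus and identification in matching models. \emph{Review of Economic
Studies}, 89:2600--2629.
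\item Graham, B. S. (2011). Econometric methods for the analysis of assignment
problems in the presence of complementarity and social spillovers. In
\emph{Handbook of Social Economics}, volume 1B. Elsevier.
\item Gualdani, C. and Sinha, S. (2023). Partial identification in matching
models for the marriage market. \emph{Journal of Political Economy},
131:1109--1171.
\item Kolmogorov, A. N. and Tikhomirov, V. M. (1961). $\varepsilon$-entropy and
$\varepsilon$-capacity of sets in functional spaces. \emph{American
Mathematical Society Translations, Series 2}, 17:277--364.
\item Kristensen, D. and Zhu, R. (2026). Identification of rational
inattention--additive random utility models. arXiv:2611.14752.
\item Loh, I. (2019). Nonparametric identification and estimation with
independent, discrete instruments. Working paper.
\item McCann, R. J. (1995). Existence and uniqueness of monotone
measure-preserving maps. \emph{Duke Mathematical Journal}, 80:309--323.
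\item Newey, W. K. and Powell, J. L. (2003). Instrumental variable estimation
of nonparametric models. \emph{Econometrica}, 71:1565--1578.
\item Sinha, S. (2018). Identification in one-to-one matching models with
nonparametric unobservables. TSE Working Paper 18-897.
\item S\o rensen, J. R.-V. and Fosgerau, M. (2022). How McFadden met
Rockafellar and learned to do more with less. \emph{Journal of Mathematical
Economics}, 100:102629.
\item Torgovitsky, A. (2015). Identification of nonseparable models using
instruments with small support. \emph{Econometrica}, 83:1185--1197.
\end{list}}

\appendix

\section{Proofs of Section \ref{sec:model}}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) The integrand defining $G$ is convex and $1$-Lipschitz in $u$, and ties
have probability zero. Dominated convergence gives $\nabla G=P$, continuity of
$P$ on $[-\infty,\infty)^J$, and $G(tu)/t\to\max_{0\le j\le J}u_j$ as
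$t\to\infty$.

For $u\ne u'$ in $\R^J$, let $A$ be the set of $j\in\{0,\dots,J\}$ that
maximise $u_j-u_j'$. It is a proper subset, and by Assumption \ref{ass:dens}
the probability of choosing in $A$ is strictly larger at $u$ than at $u'$. So
$P$ is injective on $\R^J$, and $G$ is strictly convex. If $p>0$ and
$\sum_jp_j<1$, the convex function $G(u)-p'u$ has asymptotic slope
$\max_{0\le j\le J}u_j-p'u>0$ in every direction $u\ne0$. It therefore has a
minimiser, at which $P(u)=p$.

Applying this to the subvectors of $\varepsilon$ shows that $P$ is a bijection
between the stated sets, with the stated zeros. The sets $[-\infty,C]^J$ are
compact, and $P_0(u)\to0$ as $\max_ju_j\to\infty$. So $P$ is proper, and hence
a homeomorphism.

(ii) Equation \eqref{eq:eq} is the first-order condition of
\[
W(\phi,z)=\min_U\Bigl\{\sum_xn_xG_x(U_x)
+\sum_ym_yH_y(\phi_{\cdot y}-U_{\cdot y})\Bigr\}.
\]
The objective is strictly convex in $U$. Its asymptotic slope in a direction
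$U\neq0$ is
$\sum_xn_x\max(0,\max_yU_{xy})+\sum_ym_y\max(0,-\min_xU_{xy})>0$. So it has a
unique minimiser, and the unique minimiser of a jointly continuous convex
objective is continuous in the parameters.

The objective is jointly convex in $(U,\phi)$, so $W$ is convex in $\phi$. With
$U$ held at the minimiser, the objective is a differentiable function of $\phi$
that touches $W$ from above and has gradient $\mu$ there. Hence
$\nabla_\phi W=\mu$. Finally, by (i), each matrix $\mu$ in the stated set
solves \eqref{eq:eq} for exactly one pair $(U,V)$, whose sum is \eqref{eq:inv}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:star}]
(i) We use the usual comparison argument for substitutes; compare Berry, Gandhi
and Haile (2013). Suppose that $u$ satisfies \eqref{eq:star} with $\le$, and
$u'$ satisfies it with $\ge$. If $A=\{y:u_y>u'_y\}$ were nonempty, then
\[
\sum_{A}P^S_y(u')\le\sum_{A}P^S_y(u)\le\sum_Am_y\bar Q_y(\phi_y-u_y)
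<\sum_Am_y\bar Q_y(\phi_y-u'_y)\le\sum_AP^S_y(u'),
\]
which is impossible. So $u\le u'$. Raising $\phi$ or $m$ turns the old solution
into a solution with $\le$, which gives monotonicity. At $(\phi,m)$, the
vectors $u(0,m)-|\phi|_\infty\one$ and $u(0,m)+|\phi|_\infty\one$ satisfy
\eqref{eq:star} with $\le$ and $\ge$, respectively. This gives the bound.

(ii) For a pair outside $\{x\}\times S$, the mass of couples tends to zero,
because either a population vanishes or the smaller of the two utilities tends
to $-\infty$.

The row $U_x$ is bounded above. Otherwise, along a subsequence, some $U_{xy}$
is the largest entry of the row and tends to infinity. Then
$\mu_{xy}\ge n_xP_{xy}(0)>0$ eventually, while $V_{xy}\to-\infty$ forces
$\mu_{xy}\to0$. In the same way, $V_y$ is bounded above for $y\in S$.

Take any limit point of these vectors, with entries in $[-\infty,\infty)$. The
entries outside $\{x\}\times S$ equal $-\infty$ by Lemma \ref{lem:basic}(i).
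Those inside are finite, since $U_{xy}+V_{xy}=\phi_{xy}$, and they solve
\eqref{eq:star} with masses $m_y/n_x$. That solution is unique, so the whole
sequence converges.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pass}]
Write $S=\{1,\dots,J\}$, $u^\pm=u(\pm K\one,m)$ and $\Delta=u^+-u^-\ge0$. By
monotonicity, and since $\epsilon$ is arbitrary, it is enough to find an $m$
with $\max_j\Delta_j\le2J\epsilon$ under both specifications.

We argue by induction on $J$. Put $\rho=(2J-1)\epsilon$ and $m_J=e^s$. If
$J>1$, take $m_1,\dots,m_{J-1}$ from the induction hypothesis for the star
without type $J$. By Lemma \ref{lem:star}(ii), there is an $s_0$ such that,
under both specifications,
\begin{equation}\label{eq:ind}
\Delta_j(s)\le\rho\qquad\text{for all }j<J\text{ and }s\le s_0 .
\end{equation}
If $J=1$, this is vacuous and we take $s_0=0$. Fix one specification, and call
$s\le s_0$ \emph{bad} if $\Delta_J(s)>\rho+\epsilon$. We show that the bad set
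has finite Lebesgue measure. Some $s\le s_0$ is then bad for neither
specification, which completes the induction.

For an integer $i$, let $B_i$ be the set of bad $s$ with
$i\epsilon\le u_J^-(s)<(i+1)\epsilon$. Since $u_J^-$ is nondecreasing in $s$,
$B_i$ is empty for all $i$ above some $i_0$. Let $s<s'$ belong to $B_i$. Then
$u_J^+(s)-\rho>u_J^-(s)+\epsilon>u_J^-(s')$. For $j<J$, \eqref{eq:ind} and
monotonicity give $u_j^+(s)-\rho\le u_j^-(s)\le u_j^-(s')$. Hence
\[
P_J^S(u^-(s'))\le P^S_J(u^+(s)-\rho\one)\le P_J^S(u^+(s)).
\]
By \eqref{eq:star}, the left side is at least
$e^{s'}\bar Q_J(-K-(i+1)\epsilon)$, and the right side is at most
$e^s\bar Q_J(K-i\epsilon)$. So the diameter of $B_i$ is at most the increment
of $\log\bar Q_J$ over the interval $[-K-(i+1)\epsilon,\,K-i\epsilon]$.

For $i\le i_0$ these intervals lie in $[t_0,\infty)$, where
$t_0=-K-(i_0+1)\epsilon$, and no point lies in more than $2K/\epsilon+2$ of
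them. Since $\log\bar Q_J$ is increasing and negative, the diameters sum to at
most $(2K/\epsilon+2)\,|\log\bar Q_J(t_0)|<\infty$.
\end{proof}

\section{Proofs of Section \ref{sec:comp}}

\begin{proof}[Proof of Theorem \ref{thm:master}]
\emph{Step 1: countably many cases.} A \emph{design} consists of a closed cube
$B\subset\R^N$ with rational vertices and nonempty interior, two distinct
rational interior points $z',z''$ of $\Z$, and an integer $C\ge1$. Suppose that
$\Gamma\in\mathcal G$ depends on $z$. By continuity and Assumption
\ref{ass:G}(i), there are a design and an integer $R$ such that $[-R,R]^N$
contains the unit neighbourhood of $B$ and, with
$\mathcal K=[-R,R]^N\times\Z$:
\begin{enumerate}
\item[(a)] for $\phi,\bar\phi\in B$ we have
$|\Gamma(\phi,z')-\Gamma(\bar\phi,z')|\ge|\phi-\bar\phi|/C$ and
$|\Gamma(\phi,z')-\Gamma(\bar\phi,z'')|\ge1/C$;
\item[(b)] every point that $\Gamma$ maps within distance one of
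$\Gamma(B\times\{z'\})$ lies in $\mathcal K$;
\item[(c)] $\Gamma$ is $C$-Lipschitz on $\mathcal K$.
\end{enumerate}
Indeed, choose $z'$, $z''$ and a small cube for (a), then $R$ for (b), and then
enlarge $C$ for (c).

A \emph{case} consists of a design, an integer $R$ as above, and one of the
subfamilies that Assumption \ref{ass:G}(ii) provides for $\mathcal K$. For a
given case, let $\mathcal G'$ be the set of members of the subfamily that
satisfy (a)--(c). Let $\mathcal B$ be the set of $\pi\in\Pi^k$ for which some
member of $\mathcal G'$ has the same law under $\nu_0$ and $\nu_\pi$. Let
$\mathcal N$ be the union of the closures $\overline{\mathcal B}$ over the
countably many cases. The conclusion of the theorem holds outside $\mathcal N$,
and it remains to show that $\mathcal N$ is negligible.

\emph{Step 2: the random first stage.} List the designs in a sequence
$(B_i,z_i',z_i'',C_i)$ in which each occurs infinitely often. Choose
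$\delta_i\le2^{-i}$ so small that the closed balls of radius $\delta_i$ about
$z_i'$ and $z_i''$ are disjoint and lie in $\Z$. Let $\phi_{il}$,
$l=1,\dots,M_i$, be the points of a grid in $B_i$ that starts at a vertex and
has spacing $4C_i^2\delta_i$. Then $M_i\ge c_0\delta_i^{-N}$, where $c_0>0$
depends only on the design.

Let $\beta\ge0$ be a smooth function on $\R^{N+L}$ with integral one and
support in the open unit ball. Put
\[
\beta_{il}(\phi,z)=
\beta\Bigl(\frac{\phi-\phi_{il}}{\delta_i},\frac{z-z_i'}{\delta_i}\Bigr)
-\beta\Bigl(\frac{\phi-\phi_{il}}{\delta_i},\frac{z-z_i''}{\delta_i}\Bigr).
\]
With independent fair coins $\sigma_{il}\in\{0,1\}$ and
$\tau=1/(2\vol(\Z)\sup\beta)$, define
\[
\xi=\frac1{\vol(\Z)}
+\tau\sum_{i\ge1}i^{-2}\delta_i^k\sum_{l=1}^{M_i}\sigma_{il}\beta_{il}.
\]
For each $i$ the $2M_i$ bumps have disjoint supports, so the $i$th term has
$C^k$ norm $O(i^{-2})$. Each $\beta_{il}$ integrates to zero in $z$, and the
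choice of $\tau$ makes $\xi$ nonnegative. Thus $\xi\in\Pi^k$.

\emph{Step 3: different patterns need different maps.} Fix a case,
$\pi\in\Pi^k$ and $s\in(0,1]$. Choose $\kappa>k+N+L+1$ with $\gamma\kappa<N$.
Take a large $i$ whose design is that of the case, and write $\delta=\delta_i$
and $\epsilon=\delta^\kappa$. Condition on all coins outside the $i$th term,
and let $\pi^\sigma$ be the value of $(1-s)\pi+s\xi$ when the remaining coins
equal $\sigma\in\{0,1\}^{M_i}$.

Call $\sigma$ \emph{bad} if $\pi^\sigma\in\overline{\mathcal B}$. For each bad
$\sigma$, choose $\hat\pi^\sigma\in\mathcal B$ with
$|\hat\pi^\sigma-\pi^\sigma|\le\epsilon$ on $\mathcal K$. Choose also
$\Gamma^\sigma\in\mathcal G'$ with the same law under $\nu_0$ and
$\nu_{\hat\pi^\sigma}$. We claim that for large $i$, whatever the other coins,
distinct bad patterns satisfy
$\sup_{\mathcal K}|\Gamma^\sigma-\Gamma^{\sigma'}|>\epsilon$.

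Suppose not, and label the two patterns so that $\sigma_l=1$ and $\sigma'_l=0$
for some $l$. Let $\chi:\R^N\to[0,1]$ be $\delta^{-1}$-Lipschitz, equal to one
within distance $C\delta$ of $\Gamma^\sigma(\phi_{il},z')$, and zero beyond
distance $2C\delta$. Once $2C\delta+\epsilon\le1$, property (b) shows that
$\chi\circ\Gamma^\sigma$ and $\chi\circ\Gamma^{\sigma'}$ vanish outside
$\mathcal K$. They therefore differ by at most $\epsilon/\delta$ everywhere. We
also have
\[
\int\chi\circ\Gamma^\sigma\,d(\nu_{\hat\pi^\sigma}-\nu_0)=0
=\int\chi\circ\Gamma^{\sigma'}\,d(\nu_{\hat\pi^{\sigma'}}-\nu_0).
\]
Subtracting these equations and removing the hats gives
\begin{equation}\label{eq:noise}
\Bigl|\int\chi\circ\Gamma^\sigma\,d(\nu_{\pi^\sigma}-\nu_{\pi^{\sigma'}})\Bigr|
\le2\epsilon/\delta+2\epsilon\vol(\Z).
\end{equation}

The difference $\pi^\sigma-\pi^{\sigma'}$ is supported on the balls of radius
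$\delta$ about the points $(\phi_{il'},z')$ and $(\phi_{il'},z'')$. By (c),
$\Gamma^\sigma$ maps each ball within distance $C\delta$ of the image of its
centre. So $\chi\circ\Gamma^\sigma=1$ on the ball about $(\phi_{il},z')$. By
(a), the image of every other centre is at distance at least
$\min(4C\delta,1/C)$ from $\Gamma^\sigma(\phi_{il},z')$. So
$\chi\circ\Gamma^\sigma=0$ on all the other balls when $\delta$ is small. The
integral in \eqref{eq:noise} is therefore at least
\[
s\tau i^{-2}\delta^{k+N+L}\min_{[-R,R]^N}f .
\]
Since $\kappa-1>k+N+L$ and $\delta\le2^{-i}$, this contradicts
\eqref{eq:noise} for large $i$. The claim follows.

\emph{Step 4: counting.} Cover $\mathcal G'$ by balls of radius $\epsilon/2$.
By the claim, there are at most $\exp(O(\delta^{-\gamma\kappa}))$ bad patterns.
Hence
\[
\Pr\{(1-s)\pi+s\xi\in\overline{\mathcal B}\}
\le\exp\bigl(O(\delta^{-\gamma\kappa})-c_0\delta^{-N}\log2\bigr).
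\]
The right side tends to zero as $i\to\infty$ through the indices of our design.
So the probability is zero, and summing over cases gives \eqref{eq:shy}.
Finally, with probability one the points $(1-1/j)\pi+\xi/j$, $j\ge1$, all lie
outside $\overline{\mathcal B}$, and they converge to $\pi$. Each
$\overline{\mathcal B}$ thus has empty interior, so $\mathcal N$ is meagre.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sym}]
Write $w(v)=(w_j(v_j))_j$, and work on a product of open balls contained in
$\Omega$. Holding $v$ fixed shows that $g$ is $C^1$ near $u+v$. Holding $u$
fixed then shows that $w$ is $C^1$. Differentiating gives
$\nabla\alpha(u)=\nabla g(u+v)=\nabla w(v)$. The first matrix is free of $v$,
and the last is diagonal and free of $u$. So they are locally constant, and
since $\Omega$ is connected, $\nabla\alpha(u)=\diag(a_1,\dots,a_J)$ throughout.

The chain rule gives
$\nabla P(u)=\nabla\tilde P(\alpha(u))\diag(a_1,\dots,a_J)$. Comparing the
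entries $(j,l)$ and $(l,j)$, and using the symmetry of both Jacobians, we get
$(a_j-a_l)\,\partial_l\tilde P_j(\alpha(u))=0$. So all $a_j$ equal one number
$a$, which is positive because both Jacobians are positive definite. Then
$\alpha(u)-au$ is locally constant on $\Omega$, and hence constant.
\end{proof}

\section{Proofs of Section \ref{sec:id}}

In the star $(x,S)$, the transformation \eqref{eq:Gamma} takes the form
\begin{equation}\label{eq:Gstar}
\Gamma^S_y(\phi,m)=\alpha^S_y(u)+\bar\omega_{xy}(v_y),\qquad y\in S,
\end{equation}
where $(u,v)$ is the true equilibrium, $\alpha^S=(\tilde P^S)^{-1}\circ P^S$,
and $\bar\omega_{xy}$ is the corresponding map for the binary choice of women
of type $y$. By Lemma \ref{lem:basic}(i), $\alpha_x$ and $\omega_y$ remain
continuous when coordinates equal $-\infty$, and they then reduce to these
maps. Hence $\Gamma_{xy}\to\Gamma^S_y$ for $y\in S$ along every sequence
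covered by Lemma \ref{lem:star}(ii).

\begin{proof}[Proof of Theorem \ref{thm:exo}]
Take equivalent rival tastes, and let $\tilde F$ be the law of
$\Gamma(\Phi,Z)$. Both $\Phi$ and $\Gamma(\Phi,Z)$ are independent of $Z$, so
\begin{equation}\label{eq:law}
\Gamma(\Phi,z)\sim\tilde F
\end{equation}
for almost every $z$ under the law of $Z$. The map $\Gamma$ is continuous, and
homogeneous of degree zero in $z$. By the support condition, \eqref{eq:law}
holds for all $z\in(0,\infty)^L$. Letting populations tend to zero, we find for
every star that
\begin{equation}\label{eq:lawstar}
\text{for every }m,\quad\Gamma^S(\Phi_{xS},m)
\text{ has the marginal law of }\tilde F\text{ on }\{x\}\times S,
\end{equation}
where $\Phi_{xS}=(\Phi_{xy})_{y\in S}$.

\emph{Step 1: one pair of types.} Let $S=\{y\}$, and write $\bar\alpha$ and
$\bar\omega$ for the two increasing homeomorphisms of $\R$ in
\eqref{eq:Gstar}. By \eqref{eq:inv}, the true and the rival surplus are both
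strictly increasing in the mass of couples. So $\Gamma^S(\cdot,m)$ is an
increasing homeomorphism of $\R$.

The support of $\Phi_{xy}$ contains an open interval $I$. Two increasing
homeomorphisms $g_1,g_2$ that carry $\Phi_{xy}$ to the same law agree on $I$.
Indeed, $g_1(t)<g_2(t)$ at some $t\in I$ would give
\[
\Pr\{g_1(\Phi_{xy})\le g_2(t)\}>\Pr\{\Phi_{xy}\le t\}
=\Pr\{g_2(\Phi_{xy})\le g_2(t)\}.
\]
So $\Gamma^S(\cdot,m)$ equals one continuous function $g$ on $I$, for all $m$.
Every pair $(u,v)$ is an equilibrium for some $m$, by \eqref{eq:star}. We
obtain Pexider's equation,
\[
\bar\alpha(u)+\bar\omega(v)=g(u+v)\qquad\text{whenever }u+v\in I .
\]
Fix $\phi\in I$. For small $s$ and $t$ the equation gives
$g(\phi+s+t)+g(\phi)=g(\phi+s)+g(\phi+t)$. Hence $g$ is affine near $\phi$,
with some slope $a_{xy}>0$. Every real number occurs as $u$, and as $v$, in a
pair with sum $\phi$. So $\bar\alpha$ and $\bar\omega$ are affine on all of
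$\R$, with slope $a_{xy}$.

\emph{Step 2: a common slope.} Let $S=\{y,y'\}$. For $t\ge0$, choose $m(t)$ by
\eqref{eq:star} so that $u(0,m(t))=t\one$. Fix $\phi$ and let $t\to\infty$. By
Lemma \ref{lem:star}(i), the equilibrium at $(\phi,m(t))$ has $u=t\one+O(1)$
and $v=-t\one+O(1)$. Since $P^S(u)\ge P^S(u-t\one)$, both shares stay away from
zero.

The rival produces the same shares at $\tilde u=\alpha^S(u)$. Its share of $y$
is at most
$\Pr(\tilde\varepsilon_{xy'}-\tilde\varepsilon_{xy}\le\tilde u_y-\tilde u_{y'})$,
and likewise for $y'$. So $\tilde u_y-\tilde u_{y'}=O(1)$. By Step 1,
\[
\Gamma^S_y(\phi,m(t))-\Gamma^S_{y'}(\phi,m(t))=(a_{xy'}-a_{xy})\,t+O(1).
\]
If the slopes differed, this would diverge for every $\phi$, contrary to
\eqref{eq:lawstar}. So $a_{xy}$ is constant along rows and, by symmetry between
the two sides, along columns.

After a change of the rival's units, we may therefore assume that all the maps
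$\bar\alpha$ and $\bar\omega$ are the identity. By \eqref{eq:lawstar},
$\tilde F$ then has the same one-dimensional marginals as $\Phi$.

\emph{Step 3: the law of a row.} Let $S$ contain all types of women. Write
$\Phi_x$ for the row $x$ of $\Phi$, $F_x$ for its law, and $\tilde F_x$ for the
corresponding marginal of $\tilde F$. In this star the two models now assign
the same utilities to women. Hence
\begin{equation}\label{eq:diff}
\Gamma^S(\phi,m)-\phi=\tilde u(\Gamma^S(\phi,m),m)-u(\phi,m),
\end{equation}
where $\tilde u(\cdot,m)$ is the rival's equilibrium map. Take $m^i$ from Lemma
\ref{lem:pass} with $K=i$ and $\epsilon=1/i$, and put
$d^i=\tilde u(0,m^i)-u(0,m^i)$.

The vectors $\Phi_x$ and $\Gamma^S(\Phi_x,m^i)$ have laws that do not depend on
$i$. Both therefore lie in $[-i,i]^Y$ with probability tending to one, and
\eqref{eq:diff} gives
\[
\Gamma^S(\Phi_x,m^i)-\Phi_x-d^i\to0\qquad\text{in probability}.
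\]
By tightness $d^i$ is bounded. If $d$ is a limit point, then $\tilde F_x$ is
the law of $\Phi_x+d$. The one-dimensional marginals agree, so $d=0$ and
$\tilde F_x=F_x$.

\emph{Step 4: the tastes.} We use the uniqueness part of the Main Theorem of
McCann (1995): if $F$ is an absolutely continuous probability measure on
Euclidean space, and the gradients of two convex functions carry $F$ to the
same probability measure, then they agree $F$-almost everywhere. No moments are
required.

In the star of Step 3, the maps $\mu(\cdot,m)$ and $\tilde\mu(\cdot,m)$ are
gradients of convex functions by Lemma \ref{lem:basic}(ii). By \eqref{eq:comp},
\eqref{eq:lawstar} and Step 3, they carry $F_x$ to the same law. Being
continuous, they agree on the support of $F_x$. By injectivity,
$\Gamma^S(\phi,m)=\phi$ for every $\phi$ in that support and every $m$.

Fix one such $\phi$. Every $u\in\R^Y$ equals $u(\phi,m)$ for some $m$, by
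\eqref{eq:star}, and \eqref{eq:Gstar} then gives $\alpha_x(u)=u$. So
$\tilde P_x=P_x$. This determines the law of $\varepsilon_x$, because
$\Pr(\varepsilon_x\le-u)=1-\sum_yP_{xy}(u)$. Exchanging the two sides gives
$\tilde Q_y=Q_y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:an}]
Under Assumption \ref{ass:smooth}, $\nabla_\mu\Lambda$ is the sum of two
positive definite matrices, one block diagonal by rows and one by columns. By
the analytic implicit function theorem, $\mu$ and $\Gamma$ are real analytic on
$\R^N\times(0,\infty)^L$. Since $\Phi$ has compact support,
$z\mapsto E\exp(\mathrm{i}\,t'\Gamma(\Phi,z))$ is real analytic for each
$t\in\R^N$. It is constant on an open set, and hence on $(0,\infty)^L$. So
\eqref{eq:law} holds for all $z$, which was the only use of the support
condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endo}]
\emph{Step 1: the transformation is free of $z$.} Let $\mathcal G$ be the
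family of maps \eqref{eq:Gamma} on $\R^N\times\Z$, as the rival ranges over all
tastes that satisfy Assumption \ref{ass:smooth}. We verify Assumption
\ref{ass:G}.

As in the last proof, $\nabla_\mu\Lambda$ and $\nabla_\mu\tilde\Lambda$ are
positive definite. Hence $\Gamma(\phi,z)=\tilde\Lambda(\mu(\phi,z),z)$ is
$C^1$, and $\nabla_\phi\Gamma=\nabla_\mu\tilde\Lambda\,(\nabla_\mu\Lambda)^{-1}$
is nonsingular. The map $\Gamma$ is proper, because $\Z$ is compact and
$\phi=\Lambda(\tilde\mu(\Gamma,z),z)$ is a continuous function of $(\Gamma,z)$.

On a compact set $\mathcal K$, the true utilities $U_x$ and $V_y$ stay in fixed
cubes. For each integer $j$, take the subfamily of rivals for which all
$\alpha_x$ and $\omega_y$ have $C^r$ norm at most $j$ on these cubes. By
Kolmogorov and Tikhomirov (1961), a bounded subset of $C^r$ on a cube of
dimension $d$ can be covered by $\exp(O(\epsilon^{-d/r}))$ balls of radius
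$\epsilon$ in the supremum norm. By \eqref{eq:Gamma}, Assumption
\ref{ass:G}(ii) therefore holds with $\gamma=\max(X,Y)/r$.

Since $N+L+1=(X+1)(Y+1)$, the inequality $\gamma(k+N+L+1)<N$ is
\eqref{eq:order}. Theorem \ref{thm:master} applies. For $\pi$ outside a
negligible set, the map $\Gamma$ of every equivalent rival is thus free of
$z\in\Z$. Fix such a rival.

\emph{Step 2: exclusion and symmetry.} Fix $x$, and let $S$ contain all types
of women. The set
$\mathcal R=\{(m_y/n_x)_y:(n,m)\in\operatorname{int}\Z\}$ is open and
connected. Let all entries of $\phi$ outside row $x$ tend to $-\infty$. By Step
1, the limit $\Gamma^S(\cdot,m)$ is the same function $g$ for all
$m\in\mathcal R$. Let
\[
\Omega=\bigl\{(u,v)\in\R^Y\times\R^Y:
\bigl(P_{xy}(u)/\bar Q_y(v_y)\bigr)_y\in\mathcal R\bigr\}.
\]
This set is open. It is also connected, being the image of
$\R^Y\times\mathcal R$ under the equilibrium map of the star. By
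\eqref{eq:Gstar},
\[
\alpha_x(u)+\bigl(\bar\omega_{xy}(v_y)\bigr)_y=g(u+v),\qquad(u,v)\in\Omega .
\]
Lemma \ref{lem:sym} gives $\alpha_x(u)=a_xu+b_x$ on the projection of $\Omega$,
with a scalar $a_x>0$.

This projection contains $U_x(\phi,z)$ for all $\phi$ and all interior $z$,
because $P_{xy}(U_x)<m_y/n_x$ and $\bar Q_y$ takes every value in $(0,1)$. By
continuity, $\tilde U_x=a_xU_x+b_x$ on $\R^N\times\Z$. Symmetrically,
$\tilde V_y=a'_yV_y+c_y$ with a scalar $a_y'>0$.

\emph{Step 3: a common slope.} We now have
\[
\Gamma_{xy}(\phi,z)=(a_x-a_y')\,U_{xy}(\phi,z)+a'_y\phi_{xy}+b_{xy}+c_{xy}.
\]
If $a_x\ne a_y'$, then $U_{xy}$ is free of $z$ by Step 1. Passing to the star,
$u_y$ would be a function of $u+v$ on $\Omega$. This is impossible because
$\Omega$ is open and nonempty. So all the slopes are equal, which is
\eqref{eq:units}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trend}]
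By \eqref{eq:units}, every equivalent rival finds the difference in surplus to
be $a(\phi'-\phi)$. Its counterfactual table is
$\tilde\mu(a\phi+b+c,z')$, which equals $\mu(\phi,z')$ by \eqref{eq:comp}.

Differences in the expected utility of type $x$ are differences in $G_x(U_x)$,
so it remains to show that $\tilde G_x(\tilde U_x)-aG_x(U_x)$ is the same in
all markets. Under Theorem \ref{thm:exo}, this holds because the tastes differ
by a change of units. Under Theorem \ref{thm:endo}, this expression is a $C^1$
function on the convex set $\R^N\times\Z$, and its differential is
$P_x(U_x)'(d\tilde U_x-a\,dU_x)=0$. The same argument applies to women.
\end{proof}

\end{document}
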